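\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round,authoryear]{natbib}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\SQ}{\mathcal{S}(\mathcal{Q})}
\newcommand{\SdQ}{\mathcal{S}^\dagger(\mathcal{Q})}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\sX}{\mathsf{X}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\set}[1]{\{#1\}}
\renewcommand{\phi}{\varphi}

\title{The Syllogistic with Monotone Determiners}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We determine which finite sets of Boolean combinations of monotone
determiners can be added to the classical syllogistic so that some
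finite set of syllogistic rules, with {\em reductio ad absurdum}, is
sound and complete. For Boolean combinations of smooth determiners,
which include the numerical and proportional ones, this happens just
when every added form is a Boolean combination of ``Some $p$ is a
$q$'', ``Every $p$ is a $q$'' and ``There is exactly one $p$''. If
derivations may pass through arbitrary auxiliary sentence-forms, it
happens just when every added form is first-order. In particular, no
auxiliary forms yield a finite calculus for ``most'' and ``no''.
\end{abstract}

\section{Introduction}
\label{sec:intro}
The classical syllogistic has four sentence-forms:
\begin{equation}
\begin{array}{lll}
\mbox{Some $p$ is a $q$} & \qquad & \mbox{No $p$ is a $q$}\\
\mbox{Some $p$ is not a $q$} & & \mbox{Every $p$ is a $q$}.
\end{array}
\label{eq:classical}
\end{equation}
Natural languages have many other determiners of quantity, such as
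``at least three'', ``all but one'', ``both'', ``most'' and ``exactly
half''. Given a set $\cQ$ of them, we obtain the {\em syllogistic with}
$\cQ$ by adding to~\eqref{eq:classical} the forms
\begin{equation}
\begin{array}{lll}
\mbox{$Q$ $p$s are $q$s} & \qquad & \mbox{$Q$ $p$s are not $q$s}
\end{array}
\label{eq:general}
\end{equation}
and their negations, for each $Q$ in $\cQ$. For which $\cQ$ can all
valid arguments be derived from finitely many syllogism-like rules?

This question has been studied one language at a time. Finitely many
rules suffice for~\eqref{eq:classical}
\citep{corcoran,smiley,phm}. They do not suffice for De Morgan's
numerical syllogistic \citep{ph09}, and \citet{unity} showed that they
fail as soon as ``at most one'' is added. \citet{em} axiomatized
``all'', ``some'' and ``most'' with infinitely many rules, and proved
that infinitely many are needed. \citet{km}, reviewing similar results
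for relational languages, ask for a general theory of why some
languages have syllogistic proof systems and others do not.

We answer the question for every finite set of Boolean combinations of
{\em monotone} determiners. Here $Q$ is monotone if the argument
\begin{equation*}
\begin{array}{l}
\mbox{$Q$ $p$s are $q$s}\\
\mbox{\underline{Every $q$ is an $r$}}\\
\mbox{$Q$ $p$s are $r$s}
\end{array}
\end{equation*}
is valid. This class has continuum many members, and contains every
determiner of quantity permitted by the monotonicity universal of
\citet{bc}. We show that finitely many rules suffice if and only if
$\cQ$ is {\em qualitative} (Corollary~\ref{cor:monotone}). Roughly,
this means that the truth of~\eqref{eq:general} depends only on the
forms~\eqref{eq:classical} and on the number of $p$s, and cannot be
used to bound that number from above, except by $0$ or $1$. In that
case, three terms per rule are enough. In every other case, no number
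of terms is enough, whatever further two-term sentences are added.

One may suspect that such failures only reflect a shortage of
vocabulary. Some relational syllogistics acquire finite proof systems
when their syntax is enlarged \citep{ph14,km}. Likewise, \citet{lem}
axiomatize the Boolean logic of ``most'' by an infinite scheme
excluding certain cycles; since cardinalities would increase around
these cycles, the auxiliary form ``There are more $p$s than $q$s''
reduces the scheme to finitely many rules. We therefore also allow
derivations to pass through {\em arbitrary} sentence-forms, with any
number of terms. We prove that every finite set of first-order
determiners then has a finite calculus (Theorem~\ref{theo:fo}). For
``most'', and for a large class of other determiners, no auxiliary
forms help (Theorem~\ref{theo:deep}). For Boolean combinations of the
{\em smooth} determiners, which include all the usual numerical and
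proportional ones, we obtain the following trichotomy
(Corollary~\ref{cor:smooth}).
\begin{center}
\begin{tabular}{|p{4.4cm}|p{2.7cm}|p{3.6cm}|}
\hline
Determiners & Examples & Finite calculus\\
\hline
Boolean combinations of ``some'', ``every'' and ``there is exactly one
$p$'' & no, not every, the (singular) & in the language itself\\
\hline
other first-order & at most one, all but three, both & only with
auxiliary forms of more than two terms\\
\hline
not first-order & most, exactly half & none, with any auxiliary forms\\
\hline
\end{tabular}
\end{center}

Our arguments owe several things to earlier work. The use of complete
sets of formulas to control {\em reductio ad absurdum} follows
\citet{ph09,unity}, and one of the two configurations in
Sec.~\ref{sec:class} is adapted from the latter paper. The first row of
the table is close to the completeness theorem for the Hamiltonian
syllogistic \citep{hamilton}, which can also say that there is exactly
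one $p$. The proof of Theorem~\ref{theo:deep} draws on a different
subject. It uses locally consistent distributions in the sense of
\citet{sa}, the fact that expander graphs embed badly in $\ell_1$
\citep{llr}, and the idea of obtaining local distributions on graphs of
large girth by cutting trees at random \citep{cmm}. Throughout, terms
are nouns or negated nouns; languages with compound terms, such as that
of \citet{mp}, are not covered.

\section{Syntax and semantics}
\label{sec:synsem}
We use $p,q,r,\dots$ for {\em atoms}, of which there are countably many,
and $\ell,m$ for {\em literals}, that is, atoms $p$ and their
complements $\bar p$; we put $\bar{\bar p}=p$. A {\em structure}
interprets atoms as subsets of a non-empty {\em finite} domain, and
$\bar p$ as the complement of $p$. When the structure is understood, we
do not distinguish a literal from its interpretation.

Following \citet{vb}, a {\em determiner} is a set $Q\subseteq\N^2$, and
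$Q(\ell,m)$ is true in a structure if
\begin{equation*}
(|\ell\cap m|,\ |\ell\setminus m|)\in Q .
\end{equation*}
This builds in the standard assumptions of conservativity, extension
and invariance under isomorphism. For instance, ``some'' is
$\exists=\set{(a,b)\mid a>0}$, and ``most'' is $\set{(a,b)\mid a>b}$.

From now on, $\cQ$ is a {\em finite} set of determiners. The language
$\SdQ$ consists of the formulas $Q(\ell,m)$ and $\neg Q(\ell,m)$ with
$Q\in\cQ\cup\set{\exists}$. We call $\ell$ the {\em subject} of such a
formula. The language $\SQ$ consists of those formulas whose subject is
an atom. We write $\bar\phi$ for the formula obtained from $\phi$ by
adding or deleting $\neg$, and $\bot$ for any {\em absurdity}
$\exists(p,\bar p)$. Satisfiability and entailment ($\models$) have
their usual meanings, and are applied only to finite sets of formulas.
We also say that a set of formulas entails a condition such as
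$|p|\le 2$ if the condition holds in all its models.

A determiner $Q$ is called
\begin{itemize}
\item {\em monotone} if $(a,b+1)\in Q$ implies $(a+1,b)\in Q$;
\item {\em smooth} if $(a,b)\in Q$, $a'\ge a$ and $b'\le b$ imply
  $(a',b')\in Q$ \citep[see][]{vw};
\item {\em first-order} if, for some $z$, membership of $(a,b)$ in $Q$
  depends only on $\min(a,z+1)$ and $\min(b,z+1)$;
\item {\em elementary} if it is defined by a Boolean combination of the
  conditions $a>0$, $b=0$ and $a+b=1$.
\end{itemize}
We call $\cQ$ first-order or elementary if all its members are. Smooth
determiners are monotone. They include ``at least $i$'', ``all but at
most $i$'' and ``more than a proportion $\alpha$'' for every real
$\alpha\in(0,1)$. For first-order $\cQ$, admitting infinite structures
would change no entailment, since monadic first-order logic has the
finite model property.

The classification depends on where the determiners change their
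truth-values. For $0\le a\le n$, let $\chi_n(a)$ list the truth-values
of the statements $(a,n-a)\in Q$ and $(n-a,a)\in Q$, for $Q\in\cQ$. In
a structure, put
\begin{equation*}
\chi(\ell,m)=\chi_{|\ell|}(|\ell\cap m|).
\end{equation*}
Thus $\chi(\ell,m)$ records exactly the truth-values of the formulas
$Q(\ell,m)$ and $Q(\ell,\bar m)$. We say that {\em row $n$ jumps at}
$a$, where $0\le a<n$, if $\chi_n(a)\ne\chi_n(a+1)$. The {\em depth} of
this jump is $\min(a,n-1-a)$. Notice that row $n$ jumps at $a$ if and
only if it jumps at $n-1-a$. The {\em colour} of a number $n\ge2$ is
the pair $(\chi_n(0),\chi_n(1))$. We say that $\cQ$
\begin{itemize}
\item has {\em bounded oscillation} if there is a bound on the number
  of jumps in a row \citep[cf.][]{vaananen};
\item is {\em deep} if there are jumps of arbitrarily large depth;
\item is {\em qualitative} if all jumps have depth $0$, and every
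  $n\ge2$ shares its colour with infinitely many numbers.
\end{itemize}
A monotone determiner contributes at most two jumps to each row. Hence
every finite set of Boolean combinations of monotone determiners has
bounded oscillation. Also, $\cQ$ is elementary just when all jumps have
depth $0$ and all $n\ge2$ have the same colour. An example which is
qualitative but not elementary is ``Every $p$ is a $q$, and the number
of $p$s is prime''. Smoothness excludes examples of this kind.

\begin{lemma}
\label{lma:smooth}
Suppose $\cQ$ consists of Boolean combinations of smooth determiners.
If $\cQ$ is not deep, it is first-order. If $\cQ$ is qualitative, it is
elementary.
\end{lemma}
\begin{proof}
Membership in each $Q\in\cQ$ is eventually constant along every
horizontal and every vertical line of $\N^2$. Suppose all jumps have
depth less than $z$. For $a,b\ge z$, we have $(a,b)\in Q$ if and only
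if $(z,a+b-z)\in Q$, so membership is constant on all but finitely many
such points. The other points lie on $2z$ horizontal or vertical lines.
Hence $Q$ is first-order. For the second statement, the colour of $n$
is eventually constant, so only one colour occurs infinitely often.
\end{proof}

\section{Syllogistic proof systems}
\label{sec:proof}
A $k$-place {\em sentence-form} is any isomorphism-invariant property
$F$ of a finite set with $k$ distinguished subsets. It gives rise to
formulas $F(p_1,\dots,p_k)$ and $\neg F(p_1,\dots,p_k)$. An
{\em extension} of a language is obtained by adding the formulas
arising from some set of sentence-forms, possibly empty or infinite. It
is a {\em two-term} extension if these forms have at most two places.
In particular, $\SdQ$ is a two-term extension of $\SQ$.

Let $\cL'$ be an extension of $\SQ$. A {\em rule} in $\cL'$ has the
shape $\set{\theta_1,\dots,\theta_n}/\theta$, where $n\ge0$ and all the
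formulas are in $\cL'$. It is {\em sound} if
$\set{\theta_1,\dots,\theta_n}\models\theta$. Its {\em instances} arise
by uniformly substituting atoms for atoms. As in \citet{unity}, a set
$\sX$ of rules generates the least relation $\Vdash_\sX$ such that:
\begin{enumerate}
\item $\Theta\Vdash_\sX\theta$ for all $\theta\in\Theta$;
\item $\Theta\Vdash_\sX\theta$ whenever
  $\set{\theta_1,\dots,\theta_n}/\theta$ is an instance of a rule of
  $\sX$ and $\Theta\Vdash_\sX\theta_i$ for all $i$;
\item $\Theta\Vdash_\sX\bar\theta$ whenever
  $\Theta\cup\set{\theta}\Vdash_\sX\bot$ ({\em reductio ad absurdum}).
\end{enumerate}

Let $\cL$ be $\SQ$ or $\SdQ$, and let $\cL'$ be an extension of $\cL$.
A {\em calculus for $\cL$ in} $\cL'$ is a set $\sX$ of sound rules in
$\cL'$ such that $\Theta\models\theta$ implies
$\Theta\Vdash_\sX\theta$ for all finite
$\Theta\cup\set\theta\subseteq\cL$. The formulas outside $\cL$ are thus
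auxiliary: completeness is demanded only for $\cL$. If $\cL'=\cL$, we
speak simply of a {\em calculus for} $\cL$; this is a sound and
complete indirect syllogistic system in the usual sense. We say that
$\sX$ has {\em width} $w$ if none of its rules involves more than $w$
atoms. Every finite set of rules has finite width.

Two lemmas reduce questions about calculi to questions about
structures. Let $P$ be a finite non-empty set of atoms, and let
$2\le k\le w$. A $(w,k)$-{\em family} over $P$ assigns a structure
$\fA_S$ to each $S\subseteq P$ with $|S|\le w$, in such a way that
$\fA_S$ and $\fA_{S'}$ have isomorphic reducts to $T$ whenever
$T\subseteq S\cap S'$ and $|T|\le k$. A $w$-{\em family} is a
$(w,w)$-family. A formula with at most $k$ atoms, all in $P$, has the
same truth-value in every $\fA_S$ such that $S$ contains its atoms. We
call this its truth-value {\em in the family}. The {\em theory} of the
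family is the set of $\SQ$-formulas true in it.

\begin{lemma}
\label{lma:family}
Let $\sX$ be a set of sound rules of width $w$ in an extension of
$\SQ$, and suppose that no formula occurring in $\sX$ has more than $k$
atoms. If $\Theta$ is included in the theory of a $(w,k)$-family, then
$\Theta\not\Vdash_\sX\bot$.
\end{lemma}
\begin{proof}
Let the family be over $P$, and let $g$ be a substitution mapping all
atoms into $P$ and fixing those of $P$. Call $\phi$ {\em accepted} if
$g(\phi)$ has at most $k$ atoms and is true in the family, or has more
than $k$ atoms and is true in some structure fixed in advance. Exactly
one of $\phi$, $\bar\phi$ is accepted. All members of $\Theta$ are
accepted, and no absurdity is. The image under $g$ of an instance of a
rule of $\sX$ is a sound rule which can be evaluated in a single
$\fA_S$; so these instances preserve acceptance. By induction on the
definition of $\Vdash_\sX$, whatever is derived from accepted formulas
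is accepted. (In Clause~3, the inductive hypothesis shows that $\theta$
is not accepted, so that $\bar\theta$ is.)
\end{proof}

A set $\Gamma$ of $\cL'$-formulas over $P$ is {\em complete} if it
contains $\phi$ or $\bar\phi$ for every $\cL'$-formula $\phi$ over $P$.
A {\em local model} for $S\subseteq P$ is a model of those formulas of
$\Gamma$ whose atoms lie in $S$. A local model for some literals is one
for their atoms. We call $\Gamma$ $w$-{\em satisfiable} if every set of
at most $w$ atoms has a local model.

\begin{lemma}
\label{lma:local}
Let $\cL'$ extend $\cL$ by finitely many sentence-forms, each with at
most $w$ places, where $w\ge2$. Suppose that $\Gamma\cap\cL$ is
satisfiable whenever $\Gamma$ is a complete, $w$-satisfiable set of
$\cL'$-formulas over a finite set of atoms. Then there is a finite
calculus of width $w$ for $\cL$ in $\cL'$.
\end{lemma}
\begin{proof}
Let $\sX$ be the finite set of all sound rules in $w$ fixed atoms. Call
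$\Phi$ consistent if no absurdity is derivable from it. If $\Phi$ is
consistent, so is one of $\Phi\cup\set\phi$, $\Phi\cup\set{\bar\phi}$,
by Clause~3 and the rule $\set{\phi,\bar\phi}/\bot$. Now suppose
$\Theta\not\Vdash_\sX\theta$, with $\Theta\cup\set\theta\subseteq\cL$
finite. Then $\Theta\cup\set{\bar\theta}$ is consistent, and so extends
to a complete, consistent $\Gamma$ over the same atoms. An
unsatisfiable subset of $\Gamma$ with at most $w$ atoms would yield
$\bot$ in one step. Hence $\Gamma$ is $w$-satisfiable, $\Gamma\cap\cL$
has a model, and $\Theta\not\models\theta$.
\end{proof}

\section{Finite calculi for qualitative and first-order determiners}
\label{sec:positive}
A {\em type} over $P$ is a set of literals containing exactly one of
$p$, $\bar p$ for each $p\in P$. Both constructions in this section use
the following standard step from completeness proofs for the classical
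syllogistic.

\begin{lemma}
\label{lma:extend}
Let $\sim$ be a symmetric relation on the literals over a finite set
$P$. Suppose that, whenever $\ell\sim m$, we have $m\ne\bar\ell$ and
$\ell\sim\ell$, and, for each $p\in P$, one of $p$, $\bar p$ is related
to both $\ell$ and $m$. Call a set $T$ of literals {\em coherent} if
$\ell\sim m$ for all $\ell,m\in T$. Then every non-empty coherent set
is included in a coherent type.
\end{lemma}
\begin{proof}
Let $T$ be non-empty and coherent, and let $p\in P$. There are no
$\ell,m\in T$ with $\ell\not\sim p$ and $m\not\sim\bar p$. So one of
$p$, $\bar p$ is related to every member of $T$, hence also to itself,
and may be added to $T$. Repeat for each atom.
\end{proof}

\begin{theorem}
\label{theo:qual}
If $\cQ$ is qualitative, there is a finite calculus of width $3$ for
$\SQ$. If $\cQ$ is elementary, there is also one for $\SdQ$.
\end{theorem}
\begin{proof}
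By Lemma~\ref{lma:local}, it suffices to find a model for a complete,
$3$-satisfiable set $\Gamma$. In the case of $\SQ$, we consider only
local models with an element satisfying no atom; adding such an element
affects no formula. In both cases, the local models for sets containing
the atoms of $\ell$ and $m$ then agree on whether $\ell\cap m$ is
empty. Write $\ell\sim m$ if it is not, and $\ell\le m$ if
$\ell\not\sim\bar m$. Local models for three atoms show that
Lemma~\ref{lma:extend} applies and that $\le$ is a pre-order. So, in
any structure realizing exactly the coherent types, $\ell\cap m$ is
non-empty if and only if $\ell\sim m$. We shall build such a structure.

For each subject $\ell$ and literal $m$, the set $\Gamma$ prescribes a
value $\gamma(\ell,m)$ for $\chi(\ell,m)$. It remains to obtain these
values. Empty subjects need no attention, so let $\ell\sim\ell$. Say
that $m$ {\em splits} $\ell$ if $\ell\sim m$ and $\ell\sim\bar m$. If
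$m$ does not split $\ell$, then $\chi(\ell,m)$ will be correct as soon
as $\chi(\ell,\bar\ell)$ is. If $m$ and $m'$ both split $\ell$, then
$\gamma(\ell,m)=\gamma(\ell,m')$: there is a local model for all three,
and all jumps have depth $0$.

Call $\ell$ {\em singular} if $\gamma(\ell,\bar\ell)\ne\chi_n(0)$ for
all $n\ge2$. A singular subject has one element in its local models,
and its values will be correct if we give it one element. If $\ell$ is
not singular, there is $n\ge2$ such that
$\chi_n(0)=\gamma(\ell,\bar\ell)$, and $\chi_n(1)=\gamma(\ell,m)$ for
every $m$ splitting $\ell$. (If there is such an $m$, take $n=|\ell|$
in a local model for $\ell$ and $m$.) Choose such an $n$, the same for
$\le$-equivalent subjects, and call its colour the {\em target} of
$\ell$. The values for $\ell$ will be correct if $|\ell|$ is at least
$2$ and has the target colour. Observe that a non-empty subject lying
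$\le$-below a singular one is equivalent to it, and so is singular.

Take one element of each coherent type containing a singular subject,
and two elements of every other coherent type. Nothing splits a
singular subject, so it belongs to just one coherent type, and receives
one element. Conversely, a subject receiving exactly one element lies
below a singular subject, and is therefore singular. If $\cQ$ is
elementary, there is only one colour, and we are done.

Otherwise, the language is $\SQ$, and all subjects are atoms. For a
non-empty, non-singular atom $p$, let $\tau_p$ be the type whose atoms
are the $q\ge p$. It contains no singular atom. It is also coherent: if
$q,q'\ge p$ and $r,r'\not\ge p$, then $q\sim q'$ and $q\sim\bar r$ by
$3$-satisfiability, while $\bar r\sim\bar r'$ always. Go through the
equivalence classes of these atoms $p$ in an order extending $\le$,
adding elements of type $\tau_p$ until $|p|$ has its target colour.
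This is possible because that colour occurs infinitely often, and it
does not affect the classes already treated.
\end{proof}

The next theorem applies, in particular, to the syllogistic with unity,
and to the numerical syllogistic with any fixed bound on its numbers.

\begin{theorem}
\label{theo:fo}
If $\cQ$ is first-order, there is a finite calculus for $\SdQ$, and
hence for $\SQ$, in an extension by finitely many first-order
sentence-forms.
\end{theorem}
\begin{proof}
Let $z\ge1$ witness that all members of $\cQ$ are first-order. Add the
forms
\begin{equation*}
\mbox{At most $i$ things satisfy all of $\ell_1,\dots,\ell_h$}
\qquad(0\le i\le z,\ 1\le h\le z+4).
\end{equation*}
We apply Lemma~\ref{lma:local} with $w=(z+2)^2$, which bounds the
number of atoms in every local model used below. Let $\Gamma$ be
complete and $w$-satisfiable. For a non-empty set $T$ of at most $z+4$
literals, $\Gamma$ determines the number $c(T)$ of elements satisfying
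all of $T$ in local models, truncated at $z+1$. By a {\em pair} we mean
a set of one or two literals. A pair $\sigma$ is {\em small} if
$c(\sigma)\le z$. It suffices to find a structure in which each small
pair $\sigma$ is satisfied by exactly $c(\sigma)$ elements, and every
other pair by more than $z$.

For each small pair $\sigma$ with $c(\sigma)>0$, grow a binary tree
with root $\sigma$. As long as there are a leaf $N$ and an atom $p$
with $c(N\cup\set p)>0$ and $c(N\cup\set{\bar p})>0$, make these two
sets the children of $N$. The values of $c$ at the children add up to
its value at the parent. So there are at most $z-1$ steps, and each
node has at most $z+1$ literals. Call the leaves of the finished trees
{\em names}. For a name $N$, the set
\begin{equation*}
\tau(N)=\set{\ell\mid c(N\cup\set\ell)>0}
\end{equation*}
is a type including $N$; we call such types {\em named}. If
$\ell\in\tau(N)$, then, in any local model covering $N$ and $\ell$, all
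elements satisfying $N$ satisfy $\ell$.

\begin{claim}
\label{claim:names}
If $N$, $N'$ are names and $N'\subseteq\tau(N)$, then
$\tau(N')=\tau(N)$ and $c(N')=c(N)$.
\end{claim}
\begin{proof}
Let $\ell\in\tau(N)$. In a local model for $N$, $N'$ and $\ell$, some
element satisfies $N$, and therefore $N'$ and $\ell$. Hence
$\ell\in\tau(N')$, and the two types are equal. It follows that $N$ and
$N'$ are satisfied by the same elements of a local model for both.
\end{proof}

Call a type {\em free} if it includes no small pair; named types are
not free. Let $\fA$ have $c(N)$ elements of each named type $\tau(N)$,
and $z+1$ elements of each free type. This is well defined by
Claim~\ref{claim:names}.

Let $\sigma$ be a small pair. If $c(\sigma)=0$, a local model for $N$
and $\sigma$ shows that $\sigma\not\subseteq\tau(N)$ for each name $N$.
If $c(\sigma)>0$, any type including $\sigma$ includes exactly one leaf
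of the tree of $\sigma$. By Claim~\ref{claim:names}, $\tau$ is then a
bijection from these leaves to the named types including $\sigma$.
Either way, exactly $c(\sigma)$ elements of $\fA$ satisfy $\sigma$.

\begin{claim}
\label{claim:large}
If the pair $\sigma$ is not small, more than $z$ elements of $\fA$
satisfy it.
\end{claim}
\begin{proof}
Let $\tau(N_1),\dots,\tau(N_j)$ be the distinct named types including
$\sigma$. We may suppose that $\sum_i c(N_i)\le z$, so that $j\le z$.
In a local model for $\sigma,N_1,\dots,N_j$, some element satisfies
$\sigma$ and none of the $N_i$. Choose $\ell_i\in N_i$ false of this
element, and put $C=\sigma\cup\set{\bar\ell_1,\dots,\bar\ell_j}$. Then
$|C|\le z+2$, $c(C)>0$, and no named type includes $C$.

We have $c(C\cup\rho)=0$ for every small pair $\rho$. Otherwise $\rho$
has a tree, and, in a local model for $C$ and all the nodes of that
tree, some element satisfies $C\cup\rho$. This element satisfies a leaf
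$N$, whence $C\subseteq\tau(N)$, which is impossible.

Now put $\ell\sim m$ if $c(C\cup\set{\ell,m})>0$. Local models for $C$
and three further atoms show that Lemma~\ref{lma:extend} applies. The
set $C$ is coherent, so it extends to a coherent type. By the preceding
paragraph, that type is free.
\end{proof}

Since some pair has $c>0$, the domain of $\fA$ is non-empty, and $\fA$
is the required structure.
\end{proof}

\section{No finite calculus for deep determiners}
\label{sec:deep}
We now show that, for deep determiners, auxiliary forms are of no use.

\begin{theorem}
\label{theo:deep}
If $\cQ$ is deep and has bounded oscillation, then there is no calculus
of finite width for $\SQ$ in any extension.
\end{theorem}
\begin{proof}
Fix $w\ge2$. By Lemma~\ref{lma:family}, it suffices to construct a
$w$-family with an unsatisfiable theory. The family will have an atom
$p_x$ for each vertex $x$ of an expander graph. Its theory will say
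that adjacent vertices carry similar sets and distant vertices
dissimilar ones. Expansion makes this impossible, but large girth makes
it locally possible.

We first extract from $\cQ$ a way of expressing similarity. For
``most'', the number $J(n)$ below can be thought of as roughly $n/2$.
In general, it may grow slowly and erratically.

\begin{claim}
\label{claim:gadget}
There are $j\in\N$ and $J:\N\to\N$ such that, for arbitrarily large
$k$, some $n>2k$ has the following properties.
\begin{enumerate}
\item[\textup{(i)}] In any structure with $|p|=n$ and
  $|p\setminus q|\le k$, at most $j$ new atoms can be interpreted as
  subsets of $p$ so that the true $\SQ$-formulas in $p$, $q$ and the
  new atoms entail $|p\setminus q|\le J(|p|)$.
\item[\textup{(ii)}] In any structure with $|p|=n$, $u\subseteq p$ and
  $|u|=\min(n,2k+2)$, at most $j$ new atoms can be interpreted as
  subsets of $u$ so that the true $\SQ$-formulas in $p$, $u$ and the
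  new atoms entail $|u|>2J(|p|)$.
\end{enumerate}
\end{claim}
\begin{proof}
Let $d$ be the greatest number such that, for every $z$, some row has
at least $d$ jumps of depth at least $z$. It exists by bounded
oscillation, and $d\ge1$ since $\cQ$ is deep. Fix $z$ such that no row
has more than $d$ jumps of depth at least $z$, and call such jumps
{\em inner}. Let $J(n)$ be the least position of an inner jump in row
$n$, or $0$ if there is none. The jumps in a row are placed
symmetrically, so $2J(n)<n$ for all $n\ge1$.

Given $k_0\ge z$, choose a row $n$ with $d$ jumps of depth at least
$k_0$, at positions $a_1<\dots<a_d$. These are all its inner jumps. Put
$k=a_1=J(n)$, so that $k\ge k_0$ and $n>2k$. To {\em mark} a set is to
interpret $z$ new atoms as distinct singleton subsets of it. The true
formulas then say that these atoms are non-empty and pairwise disjoint,
and record which other atoms they lie inside or outside.

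For (i), choose $p\cap q\supseteq s_0\supseteq\dots\supseteq s_d$ with
$|p\setminus s_0|=k$ and $|p\setminus s_i|=a_i+1$ for $1\le i\le d$.
Mark $p\setminus s_0$ and $s_d$. Exactly one jump separates
$|p\setminus s_{i-1}|$ from $|p\setminus s_i|$, so
$\chi(p,\bar s_{i-1})\ne\chi(p,\bar s_i)$. Now take any model of the
true formulas, and in it put $n'=|p|$ and $b_i=|p\setminus s_i|$. Then
\begin{equation*}
z\le b_0\le\dots\le b_d\le n'-z
\qquad\mbox{and}\qquad
\chi_{n'}(b_{i-1})\ne\chi_{n'}(b_i)\quad(1\le i\le d).
\end{equation*}
So row $n'$ has $d$ inner jumps at positions $\ge b_0$. It can have no
others, whence $J(n')\ge b_0\ge|p\setminus q|$.

For (ii), if $n=2k+1$, the true formulas say that $p$ is non-empty and
included in $u$, which entails $|u|\ge|p|>2J(|p|)$. Otherwise, divide
$u$ into sets $r$, $r'$ of size $k+1$, choose $s\subseteq r$ and
$s'\subseteq r'$ of size $k$, and mark $s$ and $s'$. In any model of
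the true formulas, $z\le|s|\le|r|\le|p|-z$ and
$\chi(p,s)\ne\chi(p,r)$. Hence $J(|p|)<|r|$. Likewise $J(|p|)<|r'|$,
and $r$, $r'$ are disjoint subsets of $u$. In all cases, $j=d+2z+4$ new
atoms suffice.
\end{proof}

Next we choose the graph. \citet{lps} construct finite, connected,
$38$-regular graphs of arbitrarily large girth whose second largest
adjacency eigenvalue is at most $2\sqrt{37}$, which is less than
$38/3$. Write $D=38$. Applying the eigenvalue bound to the indicator
function of a set $Y$ of vertices of such a graph, with vertex set $V$,
gives the standard estimate
\begin{equation}
\#\set{\mbox{edges between $Y$ and $V\setminus Y$}}\ \ge\
\frac{2D}{3}\cdot\frac{|Y|\,|V\setminus Y|}{|V|}.
\label{eq:expand}
\end{equation}
Put $L=9\cdot12^{2w}$, and call two vertices {\em remote} if their
distance exceeds $L$. Fix one of these graphs, $G$, of girth greater
than $2L+1$, and so large that each vertex is remote from at least
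three quarters of the vertices.

\begin{claim}
\label{claim:expander}
There are no finite sets $A_x$ and numbers $J_x$
\textup{(}$x\in V$\textup{)} such that $|A_x\setminus A_y|\le J_x$ for
all adjacent $x$, $y$, and $|A_x\setminus A_y|>2J_x$ for all remote
$x$, $y$.
\end{claim}
\begin{proof}
Suppose there were. Apply~\eqref{eq:expand} to
$Y=\set{x\mid e\in A_x}$, and sum over all elements $e$. With $(x,y)$
ranging over ordered pairs, we obtain the contradiction
\begin{align*}
D\sum_xJ_x\ \ge\sum_{x,y\text{ adjacent}}|A_x\setminus A_y|
&\ \ge\ \frac{2D}{3|V|}\sum_{x,y}|A_x\setminus A_y|\\
&\ >\ \frac{2D}{3|V|}\cdot\frac{3|V|}{4}\sum_x2J_x\ =\ D\sum_xJ_x .
\qedhere
\end{align*}
\end{proof}

\begin{claim}
\label{claim:base}
There are an integer $\beta>0$ and a $2w$-family over atoms $u_x$
\textup{(}$x\in V$\textup{)} in which $|u_x|=\beta$ for all $x$,
$|u_x\setminus u_y|\le\beta/3$ for adjacent $x$, $y$, and
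$u_x\cap u_y=\emptyset$ for remote $x$, $y$.
\end{claim}
\begin{proof}
We prescribe the sizes of all intersections. For non-empty
$T\subseteq V$, let $s(T)$ be the least number of edges in a connected
subgraph of $G$ containing $T$. Put
\begin{equation*}
\rho_i=\tfrac56\max(0,\,1-i/L),\qquad
f(T)=(\tfrac56)^{|T|}\rho_0\rho_1\cdots\rho_{s(T)-1}.
\end{equation*}
Thus $f(T)>0$ if $s(T)\le L$, and $f(T)=0$ otherwise. For
$\emptyset\ne T\subseteq S\subseteq V$ with $|S|\le2w$, let
\begin{equation*}
\mu_S(T)=\sum_{W\subseteq S\setminus T}(-1)^{|W|}f(T\cup W).
\end{equation*}
We show that $\mu_S(T)\ge0$. Write $s=s(T)$. If $s>L$, every term
vanishes, so assume $s\le L$. Fix $x_0\in T$, and let $H$ be the
subgraph induced on the vertices at distance at most $L$ from $x_0$. By
the choice of girth, $H$ is a tree. It includes every connected
subgraph which contains $x_0$ and has at most $L$ edges. Hence the
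subtree $H_T$ spanned by $T$ has $s$ edges, and only subsets $W$ of
$R=(S\setminus T)\cap H$ contribute to the sum. For $W\subseteq R$, let
$e(W)$ be the number of edges in the union of the paths in $H$ from the
members of $W$ to $H_T$. Then $s(T\cup W)$ and $s+e(W)$ are either
equal or both greater than $L$. Therefore
\begin{equation}
\frac{\mu_S(T)}{f(T)}=\sum_{W\subseteq R}(-\tfrac56)^{|W|}
\rho_s\rho_{s+1}\cdots\rho_{s+e(W)-1}.
\label{eq:true}
\end{equation}
We compare this with
\begin{equation}
\sum_{W\subseteq R}(-\tfrac56)^{|W|}\rho_s^{\,e(W)},
\label{eq:frozen}
\end{equation}
where $0^0=1$. Independently, keep each edge of $H$ with probability
$\rho_s$, and select each vertex of $R$ with probability $5/6$. By
inclusion--exclusion, \eqref{eq:frozen} is the probability that no
selected vertex is joined to $H_T$ by a (possibly empty) path of kept
edges. This is at least the probability that no vertex is selected, and
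so at least $6^{-2w}$. On the other hand, $0\le\rho_i\le\frac56$ and
$|\rho_s-\rho_{s+i}|\le\frac56\cdot\frac iL$. Changing one factor at a
time, we find, for every integer $e\ge0$,
\begin{equation*}
\bigl|\rho_s^{\,e}-\rho_s\rho_{s+1}\cdots\rho_{s+e-1}\bigr|
\ \le\ (\tfrac56)^e\,\frac{e^2}{2L}\ \le\ \frac9L,
\end{equation*}
since $e^2(5/6)^e$ is greatest at $e=11$, where it is less than $17$.
Thus~\eqref{eq:true} and~\eqref{eq:frozen} differ by at most
$2^{2w}\cdot9/L=6^{-2w}$, and $\mu_S(T)\ge0$.

Let $M$ be a common denominator of the finitely many rationals
$\mu_S(T)$. Let $\fB_S$ have, for each non-empty $T\subseteq S$, exactly
$M\mu_S(T)$ elements satisfying just the atoms $u_x$ with $x\in T$. Add
elements satisfying no atom, so that all the $\fB_S$ have the same
size. By M\"obius inversion, $|\bigcap_{x\in T}u_x|=Mf(T)$ in $\fB_S$,
for each non-empty $T\subseteq S$. These numbers do not depend on $S$,
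and together with the size of the domain they determine each reduct up
to isomorphism. So we have a $2w$-family. In it,
$|u_x|=\beta$, where $\beta=5M/6$; moreover, $|u_x\cap u_y|$ is
$25\beta/36$ for adjacent $x$, $y$, and $0$ for remote $x$, $y$.
\end{proof}

It remains to adjust this family to the exact sizes required by
Claim~\ref{claim:gadget}. Put $\sigma=2^j\beta$, and take
$k\ge120\sigma$ and $n$ as in that claim. Let $h=\min(n,2k+2)$, and
write
\begin{equation*}
h=K\beta+D\sigma+\pi,\qquad K\in\N,\quad\sigma\le\pi<2\sigma .
\end{equation*}
For $S\subseteq V$ with $|S|\le2w$, let $\fC_S$ consist of $K$ disjoint
copies of $\fB_S$, together with the following {\em fixed} elements,
which are the same for all $S$:
\begin{itemize}
\item for each edge $\set{x,y}$ of $G$, $\sigma$ elements satisfying
  just $u_x$ and $u_y$;
\item for each vertex $x$, $\pi$ elements satisfying just $u_x$;
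\item a set $C$ of $n-h$ elements satisfying no $u_x$.
\end{itemize}
Interpret a further atom $p_x$ as $u_x\cup C$. For $x\in S$, we have
$|u_x|=h$ and $|p_x|=n$. For remote $x,y\in S$, we have
$u_x\cap p_y=\emptyset$. For adjacent $x,y\in S$,
\begin{equation*}
|p_x\setminus p_y|\ \le\ \frac{K\beta}3+(D-1)\sigma+\pi
\ \le\ \frac{2k+2}3+39\sigma\ \le\ k .
\end{equation*}

We may therefore apply Claim~\ref{claim:gadget}(i) to $p_x$, $p_y$ in
$\fC_{\set{x,y}}$ for each ordered pair of adjacent vertices, and
Claim~\ref{claim:gadget}(ii) to $p_x$, $u_x$ in $\fC_{\set x}$ for each
vertex, using different new atoms every time. An application of (i)
divides each of $p_x\cap p_y$ and $p_x\setminus p_y$ into at most $2^j$
parts, and an application of (ii) does the same to $u_x$. Only the
sizes of the parts matter. Each set being divided consists of $K$
{\em blocks} of size at most $\beta$, one in each copy, and of at least
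$\sigma$ fixed elements. We can obtain the required sizes without
dividing any block. Indeed, place the blocks one by one in parts which
still have room for them. If some block fitted nowhere, the total room
left would be less than $2^j\beta=\sigma$, although none of the fixed
elements has yet been placed. So all the blocks fit, and the fixed
elements fill the remaining room.

Every atom now has a {\em support} $\set x$ or $\set{x,y}$. It is
specified by a set of fixed elements and, for each of the $K$ copies, a
Boolean combination of the atoms $u_v$ with $v$ in its support. This
specification interprets it in every $\fC_S$ such that $S$ includes its
support. To each set of at most $w$ atoms, assign $\fC_S$, where $S$ is
the union of their supports. The result is a $w$-family: the required
isomorphisms act on each copy as those of Claim~\ref{claim:base} do,
and as the identity on the fixed elements.

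Suppose the theory of this family had a model, and in it put
$J_x=J(|p_x|)$. By Claim~\ref{claim:gadget}(i),
$|p_x\setminus p_y|\le J_x$ for adjacent $x$, $y$. For remote $x$, $y$,
the theory says that $u_x\subseteq p_x\setminus p_y$, so
$|p_x\setminus p_y|>2J_x$ by Claim~\ref{claim:gadget}(ii). This
contradicts Claim~\ref{claim:expander}.
\end{proof}

For ``most'', the underivable arguments are particularly simple.

\begin{corollary}
\label{cor:most}
Let $\sX$ be a finite set of sound rules in any extension of the
syllogistic with ``most''. There is an unsatisfiable finite set of
sentences of the forms ``Most $p$s are $q$s'' and ``No $p$ is a $q$''
from which $\sX$ derives no absurdity.
\end{corollary}
\begin{proof}
Let $\sX$ have width $w\ge2$, and take $G$ as above. Use ``Most $u_x$s
are $u_y$s'' for adjacent $x$, $y$, and ``No $u_x$ is a $u_y$'' for
remote $x$, $y$. These are true in the family of
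Claim~\ref{claim:base}, so Lemma~\ref{lma:family} applies. A model
would contradict Claim~\ref{claim:expander}, with $J_x=(|u_x|-1)/2$.
\end{proof}

\section{The classification}
\label{sec:class}
The determiners which are neither deep nor qualitative remain. In view
of Theorem~\ref{theo:fo}, a negative result about them must restrict
the auxiliary forms.

\begin{theorem}
\label{theo:shallow}
If $\cQ$ is neither deep nor qualitative, then there is no calculus of
finite width for $\SQ$ in any two-term extension.
\end{theorem}
\begin{proof}
Fix $w\ge2$, and put $N=2w+1$. By Lemma~\ref{lma:family}, we need a
$(w,2)$-family with an unsatisfiable theory. We shall define structures
$\fB_1,\dots,\fB_N$ and sets of atoms $P_1,\dots,P_N$ such that each
atom used is missing from at most two of the $P_t$, and
\begin{quote}
$(*)$\quad for $T\subseteq P_t\cap P_{t'}$ with $|T|\le2$, equally many
elements satisfy all of $T$ in $\fB_t$ and in $\fB_{t'}$.
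\end{quote}
Any set of at most $w$ atoms is then included in some $P_t$, and
assigning $\fB_t$ to it gives a $(w,2)$-family. To {\em label} a set
$E$ of elements common to all the $\fB_t$ is to add to every $P_t$ an
atom $o_X$, interpreted as $X$, for each $X\subseteq E$. The theory of
the family then entails $|o_X|\ge|X|$, since it makes the atoms
$o_{\set e}$ $(e\in X)$ disjoint, non-empty subsets of $o_X$.

\medskip
\noindent{\bf Case 1:} {\em infinitely many rows have a jump of
positive depth.} Depths are bounded, so there is a greatest $a\ge1$
which is the depth of a jump in infinitely many rows. By symmetry,
these rows jump at $a$. Choose $n_0\ge2a+2$ so that no row $n\ge n_0$
has a jump of depth greater than $a$. We force a chain of identities,
as in \citet{unity}.

Take atoms $r_i$, $s_i$ $(0\le i\le N)$ and $p_i$, $q_i$
$(1\le i\le N)$, partially ordered by
\begin{equation*}
r_{i-1},r_i<p_i\qquad\mbox{and}\qquad s_{i-1},s_i<q_i .
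\end{equation*}
Write $T^\uparrow$ for the upward closure of a set $T$ of atoms. Let
$P_t$ omit just $p_t$, $q_t$ and the four atoms below them. We start
$\fB_t$ with two elements, satisfying exactly the atoms in
$\set{r_i,s_i\mid i<t}^\uparrow$ and in
$\set{r_i,s_i\mid i\ge t}^\uparrow$, respectively.

Call a set $T$ of at most two atoms {\em rigid} if $T^\uparrow$
includes $\set{r_0,s_N}$ or some $\set{p_i,q_i}$. Go through the
non-rigid sets $T$, including $\emptyset$, in order of decreasing
$|T^\uparrow|$. At each step, add elements satisfying exactly
$T^\uparrow$ to the various $\fB_t$, until equally many elements
satisfy $T$ in all of them. Such an element satisfies $T'$ only if
$(T')^\uparrow\subseteq T^\uparrow$, and sets with the same closure are
satisfied by the same elements. So no step spoils an earlier one, and
no added element satisfies a rigid set. Now let $T\subseteq P_t$ be
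rigid. If $T=\set{r_0,s_N}$, nothing in $\fB_t$ satisfies it. Otherwise
$T$ consists of an atom $\le p_i$ and an atom $\le q_i$, where
$i\ne t$. It is then satisfied by exactly one element: the first
original element if $i<t$, and the second if $i>t$. Thus $(*)$ holds.

Next, add the same further elements to each $\fB_t$: a set $E$ of $a-1$
elements satisfying just the atoms $p_1,q_1,\dots,p_N,q_N$, and a set
$E'$ of $n_0$ elements satisfying just $p_1,\dots,p_N$. Label
$E\cup E'$. Finally, choose a sufficiently large row $n$ which jumps at
$a$, and, for each $i$, add elements satisfying $p_i$ alone until
$|p_i|=n$. All this preserves $(*)$.

Fix $Y\subseteq E'$ with $|Y|=a+1$. In the family,
$\chi(p_i,q_i)=\chi_n(a)\ne\chi_n(a+1)=\chi(p_i,o_Y)$. Suppose the
theory has a model. There too $\chi(p_i,q_i)\ne\chi(p_i,o_Y)$. The
labels ensure that $|p_i|\ge n_0$, and that $p_i\cap o_Y$,
$p_i\setminus o_Y$ and $p_i\setminus q_i$ all have more than $a$
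elements. If $p_i\cap q_i$ did too, row $|p_i|$ would have a jump of
depth greater than $a$. So $|p_i\cap q_i|\le a$, and at most one
element of $p_i\cap q_i$ lies outside $o_E$. The theory also provides
elements $e_i\in r_i\cap s_i$ $(0\le i\le N)$, which lie outside $o_E$,
and it places both $e_{i-1}$ and $e_i$ in $p_i\cap q_i$. Hence
$e_0=e_1=\dots=e_N$. But the theory says that no $r_0$ is an $s_N$.

\medskip
\noindent{\bf Case 2:} {\em only finitely many rows have a jump of
positive depth.} If there is such a row, let $c$ be the last. If there
is none, then, as $\cQ$ is not qualitative, some colour occurs only
finitely often; let $c$ be the greatest number of that colour. Either
way, $c\ge2$. This time we force a two-colouring of an odd cycle.

Let $\fB_t$ have domain $\mathbb Z_N\cup E$, where $E$ is a labelled
set of $c-2$ further elements. For $i\in\mathbb Z_N$, put
\begin{equation*}
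r_i=\set{i,i+1},\qquad p_i=r_i\cup E,\qquad
q=\set{t+1,t+3,\dots,t+N}\cup E .
\end{equation*}
Let $P_t$ omit just $r_t$ and $p_t$. Only $q$ varies with $t$. Its size
is constant, and $|q\cap r_i|=1$ for $i\ne t$. Thus $(*)$ holds.

Suppose the theory has a model. In it, $q$ and each $o_X$ with
$X\ne\emptyset$ contain some but not all elements of $p_i$, and
\begin{equation*}
\chi(p_i,\bar p_i)=\chi_c(0),\qquad\chi(p_i,o_X)=\chi_c(|X|),\qquad
\chi(p_i,q)=\chi_c(c-1).
\end{equation*}
If row $c$ has a jump of positive depth, then two of
$\chi_c(1),\dots,\chi_c(c-1)$ differ, so row $|p_i|$ also has such a
jump. Otherwise, no row has one, and $|p_i|$ has the same colour as
$c$. In both cases $|p_i|\le c$. As $r_i$ and $o_E$ are disjoint
subsets of $p_i$, we get $|r_i|\le2$. The theory provides elements
$e_i\in r_{i-1}\cap r_i$, and says that $r_{i-1}$ and $r_{i+1}$ are
disjoint. Hence $r_i=\set{e_i,e_{i+1}}$. It also says that some but not
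every $r_i$ is a $q$. So exactly one of $e_i$, $e_{i+1}$ satisfies $q$,
for every $i\in\mathbb Z_N$. This is impossible, since $N$ is odd.
\end{proof}

\begin{corollary}
\label{cor:monotone}
Let $\cQ$ be a finite set of Boolean combinations of monotone
determiners. The following are equivalent:
\begin{enumerate}
\item[\textup{(i)}] $\cQ$ is qualitative;
\item[\textup{(ii)}] there is a finite calculus of width $3$ for $\SQ$;
\item[\textup{(iii)}] there is a finite calculus for $\SQ$;
\item[\textup{(iv)}] there is a calculus of finite width for $\SQ$ in
  some two-term extension.
\end{enumerate}
\end{corollary}
\begin{proof}
Theorem~\ref{theo:qual} gives (i)$\Rightarrow$(ii), and
(ii)$\Rightarrow$(iii)$\Rightarrow$(iv) is immediate. Since $\cQ$ has
bounded oscillation, Theorems~\ref{theo:deep} and~\ref{theo:shallow}
give (iv)$\Rightarrow$(i).
\end{proof}

At this level of generality, we have not settled every case in which
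negated subjects or auxiliary forms of more than two places are
allowed. The cases left open all involve determiners that are neither
deep nor first-order, and smoothness removes them.

\begin{corollary}
\label{cor:smooth}
Let $\cQ$ be a finite set of Boolean combinations of smooth
determiners, and let $\cL$ be $\SQ$ or $\SdQ$.
\begin{enumerate}
\item[\textup{(i)}] There is a finite calculus for $\cL$ if and only if
  $\cQ$ is elementary. The same holds for finite calculi in two-term
  extensions.
\item[\textup{(ii)}] There is a finite calculus for $\cL$ in some
  extension if and only if $\cQ$ is first-order.
\end{enumerate}
\end{corollary}
\begin{proof}
The conditions are sufficient by Theorems~\ref{theo:qual}
and~\ref{theo:fo}. For necessity, we may take $\cL=\SQ$, because $\SdQ$
is a two-term extension of it. In (i), Corollary~\ref{cor:monotone}
shows that $\cQ$ is qualitative. In (ii), Theorem~\ref{theo:deep} shows
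that $\cQ$ is not deep. Now apply Lemma~\ref{lma:smooth}.
\end{proof}

\begin{thebibliography}{99}
\bibitem[Barwise and Cooper(1981)]{bc}
J.~Barwise and R.~Cooper. Generalized quantifiers and natural language.
{\em Linguistics and Philosophy}, 4:159--219, 1981.

\bibitem[van Benthem(1984)]{vb}
J.~van Benthem. Questions about quantifiers.
{\em Journal of Symbolic Logic}, 49:443--466, 1984.

\bibitem[Charikar et~al.(2009)]{cmm}
M.~Charikar, K.~Makarychev and Y.~Makarychev. Integrality gaps for
Sherali--Adams relaxations. In {\em Proceedings of the 41st ACM
Symposium on Theory of Computing}, pages 283--292, 2009.

\bibitem[Corcoran(1972)]{corcoran}
J.~Corcoran. Completeness of an ancient logic.
{\em Journal of Symbolic Logic}, 37:696--702, 1972.

\bibitem[Endrullis and Moss(2019)]{em}
J.~Endrullis and L.~S. Moss. Syllogistic logic with ``Most''.
{\em Mathematical Structures in Computer Science}, 29:763--782, 2019.

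\bibitem[Kruckman and Moss(2021)]{km}
A.~Kruckman and L.~S. Moss. Exploring the landscape of relational
syllogistic logics. {\em Review of Symbolic Logic}, 14, 2021.
arXiv:1809.00656.

\bibitem[Lai et~al.(2016)]{lem}
T.~Lai, J.~Endrullis and L.~S. Moss. Majority digraphs.
{\em Proceedings of the American Mathematical Society}, 144, 2016.
arXiv:1509.07567.

\bibitem[Linial et~al.(1995)]{llr}
N.~Linial, E.~London and Y.~Rabinovich. The geometry of graphs and some
of its algorithmic applications. {\em Combinatorica}, 15:215--245, 1995.

\bibitem[Lubotzky et~al.(1988)]{lps}
A.~Lubotzky, R.~Phillips and P.~Sarnak. Ramanujan graphs.
{\em Combinatorica}, 8:261--277, 1988.

\bibitem[Moss and Pedersen(2026)]{mp}
L.~S. Moss and A.~P. Pedersen. The measurable majority.
arXiv:2606.23853, 2026.

\bibitem[Pratt-Hartmann(2009)]{ph09}
I.~Pratt-Hartmann. No syllogisms for the numerical syllogistic. In
{\em Languages: From Formal to Natural}, LNCS 5533. Springer, 2009.

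\bibitem[Pratt-Hartmann(2011a)]{hamilton}
I.~Pratt-Hartmann. The Hamiltonian syllogistic.
{\em Journal of Logic, Language and Information}, 20, 2011.
arXiv:1011.2973.

\bibitem[Pratt-Hartmann(2011b)]{unity}
I.~Pratt-Hartmann. The syllogistic with unity. arXiv:1110.2317, 2011.

\bibitem[Pratt-Hartmann(2014)]{ph14}
I.~Pratt-Hartmann. The relational syllogistic revisited.
{\em Linguistic Issues in Language Technology}, 9, 2014.

\bibitem[Pratt-Hartmann and Moss(2009)]{phm}
I.~Pratt-Hartmann and L.~S. Moss. Logics for the relational
syllogistic. {\em Review of Symbolic Logic}, 2:647--683, 2009.

\bibitem[Sherali and Adams(1990)]{sa}
H.~D. Sherali and W.~P. Adams. A hierarchy of relaxations between the
continuous and convex hull representations for zero-one programming
problems. {\em SIAM Journal on Discrete Mathematics}, 3:411--430, 1990.

\bibitem[Smiley(1973)]{smiley}
T.~J. Smiley. What is a syllogism?
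{\em Journal of Philosophical Logic}, 2:136--154, 1973.

\bibitem[V\"a\"an\"anen(1997)]{vaananen}
J.~V\"a\"an\"anen. Unary quantifiers on finite models.
{\em Journal of Logic, Language and Information}, 6:275--304, 1997.

\bibitem[V\"a\"an\"anen and Westerst{\aa}hl(2002)]{vw}
J.~V\"a\"an\"anen and D.~Westerst{\aa}hl. On the expressive power of
monotone natural language quantifiers over finite models.
{\em Journal of Philosophical Logic}, 31:327--358, 2002.
\end{thebibliography}
\end{document}
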